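\documentclass{amsart}

\usepackage{amssymb,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cBr}{\mathcal{B}_{\mathbb{R}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHi}{\mathcal{H}^{\infty}}
\newcommand{\dd}{\slashed{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ncint}{{\int \!\!\!\!\!\! -}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

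\begin{document}

\title[Reconstruction of almost-commutative spectral triples]{A direct proof of the reconstruction theorem for almost-commutative spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \'Ca\'ci\'c's reconstruction theorem for almost-commutative spectral triples that uses neither Connes's reconstruction theorem nor any perturbation of the Dirac operator. The base manifold is built directly: a Clifford algebra identity fixes its dimension, an energy estimate integrates its vector fields, and the flow of an Euler vector field shows that its coordinates are locally injective. The argument needs neither strong regularity nor a hypothesis on metric dimension, and any positive functional may take the place of the Dixmier trace.
\end{abstract}

\maketitle

\section{Introduction}

Gel'fand duality recovers a compact space from its algebra of continuous functions. To recover a Riemannian manifold one needs more data, and in noncommutative geometry these data form a spectral triple. Connes listed in~\cite{Con96} conditions under which a spectral triple with commutative algebra ought to come from a manifold. The case where the algebra is already known to be $C^\infty(X)$ is treated in~\cite[Chapter 11]{GBVF}. The hard problem is to construct $X$. It was taken up by Rennie and V\'arilly~\cite{RV06} and solved by Connes~\cite{Con08}.

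The spectral triples of particle physics~\cite{CCM07} are commutative only up to a finite-dimensional factor. \'Ca\'ci\'c~\cite{Ca12} allowed this factor to vary in a bundle, and characterised the resulting \emph{almost-commutative} spectral triples by operator-theoretic axioms (Theorem~\ref{main} below). He later extended the result to real structures~\cite{Ca13}. His proof, which is the only one known to us, has two layers. The first modifies the Dirac operator until Connes's orientability axiom holds, and checks that the other axioms survive. This takes a series of stability results, based on~\cite{ChM09}, on Higson's characterisation of regularity, and on inequalities in Schatten ideals. The second layer is Connes's theorem itself, whose proof involves dissipative derivations, spectral multiplicity theory, and a localised bound on Voiculescu's obstruction.

In this paper we replace both layers by one elementary argument. The axioms of~\cite{Ca12} require that $[D,b]^2$ lie in the base algebra $\cB$ for all $b\in\cB$. There this condition is used only after the manifold has been found. We use it from the start, as follows.
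\begin{itemize}
\item At each point of the spectrum $X$ of $\cB$, the operators $[D,b]$ satisfy Clifford relations. The orientation $p$-cycle then forces them to span a space of dimension exactly $p$. This gives candidate coordinates $x^1,\dots,x^p$ and dual derivations $\partial_1,\dots,\partial_p$.
\item These derivations and their $\cB$-linear real combinations are commutators with explicit skew-symmetric operators. An energy estimate integrates them to flows on $X$.
\item The flow of $-\sum_j x^j\partial_j$ contracts a neighbourhood onto the fibre $x=0$. It thereby extends functions on that fibre to functions that locally commute with $D$. For such functions a Sobolev inequality bounds the supremum by an $L^2$ norm, so the fibre is locally finite. The flows of the $\partial_j$ then show that $x$ is a chart.
\end{itemize}
The main tools in the construction of $X$ are the closed graph and Arzel\`a--Ascoli theorems. Classical elliptic theory is quoted for the easy direction, that concrete triples satisfy the axioms. We also make explicit how the projectivity hypothesis of the theorem has to be read (Remark~\ref{split}).

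Several ingredients come from earlier work, although we prove them here. The smooth functional calculus is due to Rennie and V\'arilly~\cite[Proposition 2.8]{RV06}, who also used the orientation cycle to control the cotangent bundle. The way we recognise elements of $\cB$, the abstract Sobolev inequality, and the idea of integrating derivations in order to make the coordinates open are due to Connes~\cite[\S\S~2, 3, 5, 6]{Con08}. The energy method is the classical one for symmetric hyperbolic systems~\cite{Fr54}, and conjugation by $e^{i\tau a}$ is the usual way to extract a symbol. The passage from the manifold to its Clifford module follows~\cite{GBVF,Ca12} in outline. What we believe to be new is the contraction argument of Lemma~\ref{isolated}, and the short route to the flows in Lemma~\ref{flow}.

\section{Definitions and results}

We recall the concrete and abstract definitions from~\cite{Ca12}, and then prove that they are equivalent.

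\subsection{Dirac-type operators}

Manifolds are smooth, without boundary, and of dimension $p\geq1$. They may be disconnected, so the rank of a vector bundle is only locally constant. Inner products are linear in the second variable.

Let $(X,g)$ be a compact Riemannian manifold. A \emph{self-adjoint Clifford module bundle} is a Hermitian vector bundle $H\to X$ with a bundle map $c:T^*X\to\End(H)$ such that $c(\theta)^*=-c(\theta)$ and $c(\theta)^2=-g(\theta,\theta)$. A \emph{Dirac-type operator} on $H$ is a first-order differential operator $D$ with $[D,f]=c(df)$ for all smooth $f$. We write $\End^+_{\Cl(X)}(H)$ for the bundle of even endomorphisms that commute with $c$. Here and below, ``even'' imposes no condition if no grading is given.

\subsection{Almost-commutative spectral triples}

A \emph{spectral triple} $(\cA,\cH,D)$ consists of a complex Hilbert space $\cH$, a real or complex unital $*$-subalgebra $\cA\subset B(\cH)$, and a self-adjoint operator $D$ with compact resolvent, such that each $a\in\cA$ preserves $\dom D$ and $[D,a]$ is bounded. It may carry a grading, which commutes with $\cA$ and anticommutes with $D$.

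\begin{definition}
A spectral triple is \emph{almost-commutative} if it has the form $(C^\infty(X,A),L^2(X,H),D)$. Here $X$ is compact, oriented and Riemannian, $D$ is the closure of a symmetric Dirac-type operator on a self-adjoint Clifford module bundle $H$, and $A\subset\End^+_{\Cl(X)}(H)$ is a sub-bundle of real unital $*$-subalgebras, locally trivial as a bundle of $*$-algebras.
\end{definition}

\subsection{Abstract almost-commutative spectral triples}

Put $\cHi=\bigcap_k\dom D^k$. Let $\delta(T)=[\abs D,T]$, defined for those $T\in B(\cH)$ that preserve $\dom D$ and have bounded commutator with $\abs D$. As usual (see~\cite[\S~VI.1]{Con94} and~\cite[\S~2]{Con08}), a \emph{Hermitian structure} on a finitely generated projective $\cB$-module is a positive $\cB$-valued Hermitian form $(\cdot,\cdot)$ such that every $\cB$-linear functional is $(\xi,\cdot)$ for a unique $\xi$.

\begin{definition}\label{comm}
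A spectral triple $(\cB,\cH,D)$, with $\cB$ complex and commutative, is a \emph{commutative spectral triple of Dirac type} of dimension $p\geq1$ if it satisfies the following.
\begin{enumerate}
\item \textbf{Metric dimension}: the $k$-th singular value of $(D+i)^{-1}$ is $O(k^{-1/p})$.
\item \textbf{Strong regularity}: $\End_\cB(\cHi)\subset\bigcap_k\dom\delta^k$.
\item \textbf{Regularity}: $\cB+[D,\cB]\subset\bigcap_k\dom\delta^k$.
\item \textbf{Order one}: $[[D,a],b]=0$ for all $a,b\in\cB$.
\item \textbf{Dirac type}: $[D,b]^2\in\cB$ for all $b\in\cB$.
\item \textbf{Pre-orientability}: there is an antisymmetric Hochschild cycle
\begin{equation}\label{cycle}
\frac1{p!}\sum_\alpha\sum_{\sigma\in S_p}\sgn(\sigma)\,b^0_\alpha\otimes b_\alpha^{\sigma(1)}\otimes\dots\otimes b_\alpha^{\sigma(p)}
\end{equation}
whose image $\chi$ under $b^0\otimes\dots\otimes b^p\mapsto b^0[D,b^1]\cdots[D,b^p]$ is a self-adjoint unitary, with $b\chi=\chi b$ and $[D,b]\chi=(-1)^{p+1}\chi[D,b]$ for all $b\in\cB$.
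\item \textbf{Finiteness}: $\cHi$ is a finitely generated projective $\cB$-module.
\item \textbf{Absolute continuity}: $\cHi$ has a Hermitian structure such that $\ip{\xi,\eta}=\lambda((\xi,\eta))$, where $\lambda(b)=\ncint b\abs D^{-p}$ is given by a Dixmier trace.
\end{enumerate}
\end{definition}

The base algebra $\cB$ in the next definition is either complex or consists of self-adjoint operators. The equality $\cB=C^\infty(X)$ refers to complex-valued or real-valued functions accordingly.

\begin{definition}\label{abstract}
Let $(\cA,\cH,D)$ be a spectral triple and $\cB\subset\cA$ a central unital $*$-subalgebra. The triple is \emph{abstract almost-commutative with base $\cB$} if:
\begin{enumerate}
\item $(\cB+i\cB,\cH,D)$ is a commutative spectral triple of Dirac type;
\item $\cA$ is an even $*$-subalgebra of $\End_{\cB+i\cB}(\cHi)$, and a finitely generated projective $\cB$-submodule of it, in the sense of being a direct summand;
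\item $[[D,b],a]=0$ for all $a\in\cA$ and $b\in\cB$.
\end{enumerate}
\end{definition}

\begin{remark}\label{split}
The words ``direct summand'' do not appear in~\cite{Ca12}, where (2) is introduced as the Serre--Swan translation of ``sub-bundle''. The sections of a sub-bundle always form a direct summand, so these words exclude no case in which the conclusion of Theorem~\ref{main} holds.

They also cannot be omitted. Take $D=-i\,d/d\theta$ on $L^2(S^1,\bC^2)$, $\cB=C^\infty(S^1,\bR)$, and $\cA=\cB\oplus\cB T$ with $T=\operatorname{diag}(\sin\theta,-\sin\theta)$. Then $\cA$ is a free $\cB$-module and all the other conditions hold. But the fibre of this module at $\theta=0$ is $\bR[T]/(T^2)$ with $T^*=T$, which is not a $*$-algebra of matrices.

If $\cA$ is projective merely as an abstract module, our proof still gives every assertion about $X$, $H$ and $D$. The Serre--Swan theorem then gives $\cA=C^\infty(X,A)$ for a vector bundle $A$ with a fibrewise product and involution, and a morphism $A\to\End^+_{\Cl(X)}(H)$ inducing the action. The example shows that this morphism need not be injective on every fibre.
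\end{remark}

We shall use one formula twice. Let $D$ be a Dirac-type operator on a $p$-manifold, and associate with \eqref{cycle} the form $\Omega=\sum_\alpha b^0_\alpha\,db^1_\alpha\wedge\dots\wedge db^p_\alpha$. If $\Omega=u\,\theta^1\wedge\dots\wedge\theta^p$ in a local orthonormal coframe, then antisymmetry gives
\begin{equation}\label{chi}
\chi=u\,c(\theta^1)\cdots c(\theta^p),\qquad \chi^2=(-1)^{p(p+1)/2}u^2.
\end{equation}
The following verification is standard; compare~\cite[Theorem 11.4]{Con08} and~\cite[\S~2.3]{Ca12}.

\begin{lemma}\label{easy}
An almost-commutative spectral triple over $X$ is abstract almost-commutative with base $C^\infty(X)$.
\end{lemma}

\begin{proof}
We use three classical facts about a symmetric Dirac-type operator $D$ on a compact $p$-manifold.
\begin{itemize}
\item It is essentially self-adjoint, $\cHi=C^\infty(X,H)$, and the $k$-th eigenvalue of $\abs D$ is asymptotic to a positive multiple of $k^{1/p}$ (ellipticity and Weyl's law; see~\cite{BGV,LM}).
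\item The operator $\abs D$ is pseudodifferential of order one, with scalar principal symbol~\cite{See}.
\item There is $\kappa_p>0$ with $\ncint f\abs D^{-p}=\kappa_p\int_X f\rk(H)\,d\mathrm{vol}$ for all smooth $f$~\cite{Con88}.
\end{itemize}
The first gives metric dimension and finiteness. By the second, $\delta$ preserves the pseudodifferential operators of order zero, which gives both regularity conditions. The third gives absolute continuity, for the fibre metric divided by $\kappa_p\rk(H)$. Order one and Dirac type follow from $[D,f]=c(df)$.

By a partition of unity, choose the $b^j_\alpha$ so that $\Omega$ is $i^{p(p+1)/2}$ times the volume form. The chain \eqref{cycle} is a cycle, since by commutativity the terms of its boundary cancel in pairs. Pre-orientability now follows from \eqref{chi}. Finally, $A$ is even, commutes with $c$, and has a complementary sub-bundle in $\End(H)$. This gives (2) and (3) of Definition~\ref{abstract}.
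\end{proof}

\subsection{Reconstruction theorems}

Our goal is the following result.

\begin{theorem}[{\'Ca\'ci\'c~\cite[Theorem 2.17]{Ca12}}]\label{main}
For a spectral triple $(\cA,\cH,D)$ and a central unital $*$-subalgebra $\cB\subset\cA$, the following are equivalent.
\begin{enumerate}
\item The triple is abstract almost-commutative with base $\cB$.
\item There are a compact oriented Riemannian manifold $X$, a self-adjoint Clifford module bundle $H\to X$, and a real unital $*$-algebra sub-bundle $A\subset\End^+_{\Cl(X)}(H)$, with
\[
\cB=C^\infty(X),\qquad\cA=C^\infty(X,A),\qquad\cH=L^2(X,H),
\]
and $D$ is an essentially self-adjoint Dirac-type operator on $H$.
\end{enumerate}
\end{theorem}

Nearly all of the work concerns the base, which we reconstruct from fewer hypotheses than Definition~\ref{comm} provides.

\begin{theorem}\label{base}
Let $(\cB,\cH,D)$ be a spectral triple with $\cB$ complex and commutative. Suppose that it satisfies \textup{(3)--(7)} of Definition~\ref{comm}, and that \textup{(8)} holds for some positive functional $\lambda$ on the norm closure of $\cB$. Then there are a compact oriented Riemannian $p$-manifold $X$ and a self-adjoint Clifford module bundle $H\to X$ such that $\cB=C^\infty(X)$, $\cH=L^2(X,H)$, $\cHi=C^\infty(X,H)$, and $D$ is an essentially self-adjoint Dirac-type operator on $H$.
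\end{theorem}

The charts used in the proof are constructed in the appendix, which depends only on the hypotheses of this theorem.

\begin{proof}
Let $X$ be the spectrum of the norm closure of $\cB$. By Lemma~\ref{chart}, $X$ is covered by charts $x=(x^1,\dots,x^p)$, with $x^j\in\cB$, in which every element of $\cB$ is smooth. In particular the transition maps are smooth, so $X$ is a compact $p$-manifold and $\cB\subset C^\infty(X)$. Conversely, let $f\in C^\infty(X)$. If $\phi\in\cB$ is supported in a chart, then $\phi f=\phi\,F(x)$ for some $F\in C^\infty(\bR^p)$, and this lies in $\cB$ by Lemma~\ref{calculus}. Since $\cB$ contains partitions of unity, $\cB=C^\infty(X)$.

The Hermitian bundle $H$ of \S~\ref{sections} is defined by matrices over $\cB$. It is therefore smooth, with $\cHi=C^\infty(X,H)$. In a chart, Lemmas~\ref{frame} and~\ref{chart} give
\[
[D,a]=\sum_j\frac{\partial a}{\partial x^j}[D,x^j].
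\]
Here the $[D,x^j]$ are skew-adjoint, and the functions $g^{jk}=-\frac12\{[D,x^j],[D,x^k]\}$ form a positive definite matrix. Hence $c(da):=[D,a]$ is a well-defined self-adjoint Clifford action for a Riemannian metric $g$. If $\nabla$ is any connection on $H$, then $D-c\circ\nabla$ commutes with $C^\infty(X)$ and so is a bundle endomorphism. Thus $D$ is of Dirac type. By the spectral theorem, $\cHi$ is a core for $D$.

Next, $\cH=L^2(X,H;\lambda)$ by \S~\ref{sections}. In a chart, Lemma~\ref{flow}(a) says that the measure $\lambda$ satisfies $\partial\lambda/\partial x^j=m_j\lambda$ as a distribution, with $m_j$ smooth. These equations raise the local Sobolev regularity of $\lambda$ by one each time they are applied, so $\lambda$ has a smooth density. If the density vanished at a point, it would vanish nearby, since it solves a linear ordinary differential equation along each ray. As $\lambda$ has full support, we conclude that $d\lambda=\rho\,d\mathrm{vol}$ with $\rho$ smooth and positive. Multiplying the fibre metric by $\rho$ gives $\cH=L^2(X,H)$.

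Finally, $\chi^2=1$ and \eqref{chi} show that $i^{-p(p+1)/2}\Omega$ is a real $p$-form without zeros. It orients $X$.
\end{proof}

It remains to find the algebra bundle.

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{easy} shows that (2) implies (1). Assume (1), and apply Theorem~\ref{base} to $\cB+i\cB$. This yields $X$, $H$, and the assertions about $\cB$, $\cH$ and $D$. It also gives $\End_{\cB+i\cB}(\cHi)=C^\infty(X,\End(H))$. The grading, if there is one, belongs to this algebra and anticommutes with $c$, so it grades the Clifford module $H$.

A $\cB$-linear projection of $C^\infty(X,\End(H))$ onto $\cA$ is a smooth idempotent map of real vector bundles. Its image is a sub-bundle $A$ with $\cA=C^\infty(X,A)$. The fibres of $A$ are real unital $*$-subalgebras, and they lie in $\End^+_{\Cl(X)}(H)$ by (2) and (3) of Definition~\ref{abstract}.

To see that the algebra structure is locally trivial, let $\Pi:\End(H)\to A$ be the orthogonal projection for $\re\tr(S^*T)$. The complement $A^\perp$ is stable under adjoints and under multiplication by $A$ on either side. So $\Pi$ is an $A$-bimodule map that preserves adjoints. A Hermitian connection on $H$ induces a connection $\nabla$ on $\End(H)$ that preserves adjoints and obeys the Leibniz rule for products. The connection $\Pi\nabla$ on $A$ inherits both properties, so its parallel transport consists of $*$-isomorphisms. Transport along the rays of a coordinate ball gives the required trivialisation.
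\end{proof}

\section{Next steps}

Theorem~\ref{base} and Lemma~\ref{easy} together shorten the list of axioms. For triples of Dirac type, absolute continuity may be stated with an arbitrary positive functional, and metric dimension and strong regularity then follow from the remaining conditions.

We have used the Dirac-type condition to count dimensions in Lemma~\ref{frame} and to construct the flows in Lemma~\ref{flow}. Connes's theorem and the first assertion of~\cite[Corollary 2.19]{Ca12} do not assume it, and we have not reproved them in that generality. It is natural to ask whether the contraction in Lemma~\ref{isolated} can replace Voiculescu's obstruction there as well.

\appendix
\section{Construction of the charts}

Throughout, $(\cB,\cH,D)$ satisfies the hypotheses of Theorem~\ref{base}. We write the norm closure of $\cB$ as $C(X)$, and view $\lambda$ as a finite measure on $X$. Let $\cBr$ be the set of real-valued elements of $\cB$, and put
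\[
\dd b=[D,b],\qquad\Lambda=1+\abs D,\qquad\norm\eta_k=\norm{\Lambda^k\eta}.
\]
These norms make $\cHi$ a Fr\'echet space. If $T\in\bigcap_k\dom\delta^k$, then induction on $k$ shows that $T$ preserves $\dom\Lambda^k$ and that
\begin{equation}\label{binomial}
\Lambda^kT\Lambda^{-k}=\sum_{j=0}^k\binom kj\delta^j(T)\Lambda^{-j}.
\end{equation}
So $T$ acts on $\cHi$, and is bounded for each $\norm\cdot_k$.

\subsection{Functions and sections}\label{sections}

Write $\cHi=e\cB^n$ for an idempotent matrix $e$, with columns $\xi_i$. The range of $e$ is a continuous vector bundle $H\to X$. The space $\cHi$ is uniformly dense in $C(X,H)$, and its $\cB$-linear endomorphisms, such as $\dd b$ and $\chi$, are bundle endomorphisms.

The coordinate functionals on $e\cB^n$ have the form $(\xi_i',\cdot)$, so that $\eta=\sum_i(\xi_i',\eta)\xi_i$. By the Cauchy--Schwarz inequality, $(\eta,\eta)(w)=0$ therefore implies $\eta(w)=0$. Thus the Hermitian structure is a continuous fibre metric on $H$, and absolute continuity identifies $\cH$ with $L^2(X,H;\lambda)$.

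Since $C(X)$ acts faithfully, $\lambda$ has full support, and the rank $r=\tr e=\sum_i(\xi_i',\xi_i)$ has no zeros. As $r$ takes finitely many values, $1/r$ is a polynomial in $r$. So the vectors $\zeta_i=\xi'_i/r$ lie in $\cHi$, and
\begin{equation}\label{full}
\sum_i(\zeta_i,\xi_i)=1.
\end{equation}
The inclusion $\cHi\to C(X,H)$ has closed graph, because both spaces inject continuously into $\cH$. It is therefore continuous: there are $K>0$ and an integer $s\geq1$ such that
\begin{equation}\label{sobolev}
\sup_X\abs\eta^2\leq K\bigl(\norm\eta^2+\norm{D^s\eta}^2\bigr),\qquad\eta\in\cHi.
\end{equation}

\begin{lemma}\label{calculus}
Let $b=(b_1,\dots,b_l)\in\cBr^l$, and let $f\in C^\infty(\bR^l)$ have partial derivatives $f_j$. Then $f(b)\in\cB$ and $\dd f(b)=\sum_jf_j(b)\,\dd b_j$.
\end{lemma}

\begin{proof}
If $f$ is a polynomial and $\eta\in\cHi$, the order one condition gives
\[
Df(b)\eta=f(b)D\eta+\sum_jf_j(b)(\dd b_j)\eta.
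\]
Since $D$ is closed, $C^1$ approximation on a cube extends this to all smooth $f$. Each term on the right is again a smooth function of $b$ applied to a vector of $\cHi$. By induction, $f(b)\eta\in\dom D^k$ for all $k$. Hence $f(b)=\sum_i(\zeta_i,f(b)\xi_i)\in\cB$.
\end{proof}

It follows that elements of $\cB$ without zeros are invertible in $\cB$. Since $\cB$ is dense in $C(X)$, it also contains \emph{bump functions}, with values in $[0,1]$, equal to $1$ at a given point and supported in a given neighbourhood of it. Hence it contains partitions of unity.

Moreover, $D$ does not enlarge supports. Indeed, if $\eta\in\cHi$ vanishes near $w$, choose a bump function $\phi$ at $w$ with $\phi\eta=0$, and evaluate $0=\phi D\eta+(\dd\phi)\eta$ at $w$. Consequently $\dd b(w)$ depends only on the germ of $b$ at $w$.

\subsection{Dimension}

Polarising the Dirac-type condition gives
\[
\Gamma(a,b):=-\tfrac12(\dd a\,\dd b+\dd b\,\dd a)\in\cB.
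\]
This is a derivation in each variable, and is real when $a$ and $b$ are real. By a \emph{vector field} we mean a derivation of $\cB$ that is a finite sum $\sum_i h_i\Gamma(b_i,\cdot)$ with $h_i,b_i\in\cBr$.

\begin{lemma}\label{frame}
For each $z\in X$ there are an open set $O\ni z$, functions $x^1,\dots,x^p\in\cBr$ vanishing at $z$, and vector fields $\partial_1,\dots,\partial_p$, such that on $O$ the matrix $G=(\Gamma(x^j,x^k))$ is positive definite and
\[
\partial_jx^k=\delta_{jk},\qquad\dd a=\sum_j(\partial_ja)\,\dd x^j\quad(a\in\cB).
\]
\end{lemma}

\begin{proof}
For $w\in X$, let $V_w=\{\dd a(w):a\in\cBr\}\subset\End(H_w)$. Its elements are skew-adjoint and have scalar squares, so $\Gamma$ induces an inner product on it. An orthonormal basis $\gamma_1,\dots,\gamma_q$ consists of anticommuting operators of square $-1$. We claim that $q=p$.

By antisymmetry, $\chi(w)$ is a complex linear combination of the ordered products $\gamma_I$ with $I\subset\{1,\dots,q\}$ and $\abs I=p$. The map
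\[
S_j(T)=\tfrac12\bigl(T+(-1)^{p+1}\gamma_jT\gamma_j^{-1}\bigr)
\]
fixes $\gamma_I$ if $j\in I$, and kills it otherwise. By pre-orientability, $S_1\cdots S_q\chi(w)=\chi(w)\neq0$. So some such $I$ contains every $j$, which proves the claim.

Now choose the $x^j$ so that the $\dd x^j(z)$ form a basis of $V_z$, and subtract constants so that $x^j(z)=0$. Then $G$ is positive definite near $z$. By Cramer's rule and Lemma~\ref{calculus}, some matrix $(h_{jk})$ over $\cBr$ is inverse to $G$ on an open set $O\ni z$. Put $\partial_j=\sum_kh_{jk}\Gamma(x^k,\cdot)$. For $w\in O$, the $\dd x^j(w)$ are independent, and so form a basis of $V_w$ by the claim. The numbers $\partial_ja(w)$ are precisely the coefficients of $\dd a(w)$ in this basis.
\end{proof}

\subsection{Flows}

\begin{lemma}\label{flow}
Let $v$ be a vector field.
\begin{enumerate}
\item[(a)] There is $m\in\cB$ such that $\int va\,d\lambda=-\int ma\,d\lambda$ for all $a\in\cB$.
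\item[(b)] There is a continuous flow $\Phi:\bR\times X\to X$ such that, for all $a\in\cB$, we have $a\circ\Phi_t\in\cB$ and $\frac{d}{dt}\,a\circ\Phi_t=(va)\circ\Phi_t$.
\item[(c)] If $a\in\cBr$ and $\dd a$ vanishes at $\Phi_t(w)$, then $\dd(a\circ\Phi_t)$ vanishes at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=\sum_ih_i\Gamma(b_i,\cdot)$, and define operators on $\cHi$ by
\[
\omega=\sum_ih_i\,\dd b_i,\qquad L=-\tfrac12(D\omega+\omega D).
\]
Then $L$ is skew-symmetric, and $[L,a]=va$ for $a\in\cB$.

(a) For $\xi,\eta\in\cHi$, skew-symmetry gives
\begin{equation}\label{parts}
\int a\bigl((L\xi,\eta)+(\xi,L\eta)\bigr)\,d\lambda=-\ip{\xi,[L,a]\eta}=-\int(va)\,(\xi,\eta)\,d\lambda.
\end{equation}
Summing over the pairs in \eqref{full} proves (a), with $m=\sum_i\bigl((L\zeta_i,\xi_i)+(\zeta_i,L\xi_i)\bigr)$. If we apply (a) to the product $a\cdot(\xi,\eta)$, the right side of \eqref{parts} becomes $\int a\,(v+m)(\xi,\eta)\,d\lambda$. Since $a$ is arbitrary,
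\begin{equation}\label{leibniz}
(L\xi,\eta)+(\xi,L\eta)=(v+m)(\xi,\eta).
\end{equation}

(b) We first exponentiate $L$. By \eqref{binomial},
\[
\Lambda^kL\Lambda^{-k}-L=-\tfrac12(DR+RD),\qquad R=\sum_{j=1}^k\binom kj\delta^j(\omega)\Lambda^{-j}.
\]
This is bounded, since each $\delta^j(\omega)$ is bounded for $\norm\cdot_0$ and $\norm\cdot_1$. As $L$ is skew-symmetric, there are constants $C_k$ with
\[
\abs{\re\ip{\Lambda^k\eta,\Lambda^kL\eta}}\leq C_k\norm\eta_k^2,\qquad\norm{L\eta}_k\leq C_k\norm\eta_{k+1}.
\]
Let $P_N$ be the finite-rank spectral projection of $\abs D$ for $[0,N]$. For $\eta\in\cHi$, put $\eta_N(t)=\exp(tP_NLP_N)P_N\eta$. The first estimate and Gronwall's inequality give $\norm{\eta_N(t)}_k\leq e^{C_k\abs t}\norm\eta_k$. The second then bounds $\norm{\dot\eta_N(t)}_k$, uniformly in $N$ and locally uniformly in $t$. Since $\Lambda^{-1}$ is compact, the Arzel\`a--Ascoli theorem gives a subsequence that converges locally uniformly in every $\norm\cdot_k$. Its limit satisfies $\eta(t)=\eta+\int_0^tL\eta(\tau)\,d\tau$ in $\cHi$. By skew-symmetry, solutions of this equation have constant norm, and so are unique. Thus $U_t\eta=\eta(t)$ defines a unitary group that preserves $\cHi$, and each $U_t$ is bounded for every $\norm\cdot_k$.

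We next show that $U_t$ normalises $\cB$. For $a\in\cB$, put
\[
f_a(t)=\sum_i(U_t\zeta_i,U_ta\xi_i)\in\cB.
\]
By \eqref{sobolev}, this is a $C^1$ curve in $C(X)$. It satisfies $f_a(0)=a$ by \eqref{full}, and $\dot f_a=(v+m)f_a$ by \eqref{leibniz}. Choose $\epsilon>0$ such that $f_1(t)$ has no zeros for $\abs t<\epsilon$. For these $t$, the quotient $a_t=f_a(t)/f_1(t)$ lies in $\cB$ and satisfies $\dot a_t=va_t$. Hence, for $\xi,\eta\in\cHi$,
\[
\frac d{dt}\ip{U_t\xi,a_tU_t\eta}=\ip{U_t\xi,(va_t-[L,a_t])U_t\eta}=0.
\]
So $U_taU_{-t}=a_t\in\cB$. As $\epsilon$ is independent of $a$, the group law gives $U_t\cB U_{-t}=\cB$ for all $t$.

Conjugation by $U_t$ is therefore a pointwise norm-continuous group of automorphisms of $C(X)$. By Gel'fand duality, $U_taU_{-t}=a\circ\Phi_t$ for a continuous flow $\Phi$. We have proved the formula for the derivative at $t=0$, and the group law gives it for all $t$.

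(c) Fix $t$, and put $b=a\circ\Phi_t$, so that $U_te^{i\tau a}=e^{i\tau b}U_t$. The operator $U_t$ is bounded for the graph norm of $D$. Applying this bound to $e^{i\tau a}\eta$, with $\eta\in\cHi$, and using Lemma~\ref{calculus}, we obtain
\[
\norm{DU_t\eta+i\tau(\dd b)U_t\eta}\leq C\bigl(\norm{D\eta+i\tau(\dd a)\eta}+\norm\eta\bigr).
\]
Divide by $\tau$ and let $\tau\to\infty$, to get $\norm{(\dd b)U_t\eta}\leq C\norm{(\dd a)\eta}$. This says that
\[
\Gamma(b,b)\leq C^2\,U_t\Gamma(a,a)U_{-t}=C^2\,\Gamma(a,a)\circ\Phi_t
\]
in $C(X)$. Evaluating at $w$ proves (c).
\end{proof}

\subsection{Local injectivity}

Fix $z\in X$, and let $O$, $x=(x^1,\dots,x^p)$ and $\partial_j$ be as in Lemma~\ref{frame}. The next lemma is the main step.

\begin{lemma}\label{isolated}
The point $z$ is isolated in $x^{-1}(0)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the flow of $-\sum_jx^j\partial_j$. For $a\in\cBr$, put $C_a=\sum_j\norm{\partial_ja}$. As long as the forward orbit of $w$ stays in $O$, we have
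\begin{equation}\label{contract}
x(\Phi_tw)=e^{-t}x(w),\qquad\Bigl|\frac d{dt}a(\Phi_tw)\Bigr|\leq C_ae^{-t}\abs{x(w)}.
\end{equation}
Take a bump function $\phi$ at $z$ supported in $O$, and consider the open neighbourhood
\[
W=\{w:\phi(w)>C_\phi\abs{x(w)}\}\subset O
\]
of $z$. The forward orbit of $w\in W$ never leaves $O$, since at a first exit time we would have $0=\phi(\Phi_tw)\geq\phi(w)-C_\phi\abs{x(w)}>0$. So \eqref{contract} holds on $W$ for all $t\geq0$. Consequently, as $t\to\infty$, the functions $a\circ\Phi_t$ converge uniformly on $W$ to a continuous function $\tilde a$, and $\tilde a=a$ on $W\cap x^{-1}(0)$.

Fix $w\in W$ and $t\geq0$, and put $u_j=\partial_ja(\Phi_tw)$. By Lemma~\ref{frame}, $\dd(a-\sum_ju_jx^j)$ vanishes at $\Phi_tw$. Since $x\circ\Phi_t=e^{-t}x$ near $w$, Lemma~\ref{flow}(c) gives
\[
\dd(a\circ\Phi_t)(w)=e^{-t}\sum_ju_j\,\dd x^j(w).
\]
Thus $\dd(a\circ\Phi_t)\to0$ uniformly on $W$. If $\eta\in\cHi$ is supported in $W$, it follows that
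\[
(a\circ\Phi_t)\eta\to\tilde a\eta,\qquad D\bigl((a\circ\Phi_t)\eta\bigr)\to\tilde aD\eta
\]
in $\cH$. Since $D$ is closed, $\tilde a\eta\in\dom D$ and $D(\tilde a\eta)=\tilde aD\eta$. The vector $D\eta$ is again supported in $W$, so by induction
\begin{equation}\label{commute}
\tilde a\eta\in\cHi,\qquad D^k(\tilde a\eta)=\tilde aD^k\eta\quad(k\geq1).
\end{equation}

Now fix such an $\eta$ with $\abs{\eta(z)}>1$. Let $w_1,\dots,w_N$ be distinct points of $x^{-1}(0)$ at which $\abs\eta>1$. Choose bump functions $a_i$ at $w_i$ with disjoint supports. Then $\tilde a_i(w_i)=1$ and $\sum_i\tilde a_i^2\leq1$. By \eqref{sobolev} and \eqref{commute},
\[
N\leq\sum_i\sup_X\abs{\tilde a_i\eta}^2\leq K\sum_i\bigl(\norm{\tilde a_i\eta}^2+\norm{\tilde a_iD^s\eta}^2\bigr)\leq K\bigl(\norm\eta^2+\norm{D^s\eta}^2\bigr).
\]
So the neighbourhood $\{\abs\eta>1\}$ of $z$ meets $x^{-1}(0)$ in a finite set.
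\end{proof}

\begin{lemma}\label{chart}
The map $x$ is a homeomorphism from an open neighbourhood $O'\subset O$ of $z$ onto an open subset of $\bR^p$. In this chart every $a\in\cB$ is smooth, and $\partial a/\partial x^j=\partial_ja$.
\end{lemma}

\begin{proof}
By Lemma~\ref{isolated}, we may shrink $O$ so that $O\cap x^{-1}(0)=\{z\}$. Let $\Phi^j$ be the flow of $\partial_j$. Inside $O$, it increases $x^j$ at unit speed and fixes the other coordinates. For $y\in\bR^p$, put $\Psi_y=\Phi^1_{y_1}\circ\dots\circ\Phi^p_{y_p}$.

By continuity there are $\epsilon>0$ and an open set $O'\ni z$ with the following property: a path that starts in $O'$ and follows $p$ of these flows in turn, each for a time in $(-\epsilon,\epsilon)$, stays in $O$. Shrink $O'$ so that $x(O')\subset Q:=(-\epsilon,\epsilon)^p$. Then $x(\Psi_yz)=y$ for $y\in Q$. For $w\in O'$, the point $\Psi_{x(w)}^{-1}w$ lies in $O\cap x^{-1}(0)$, so $w=\Psi_{x(w)}z$. Hence $x$ maps $O'$ bijectively onto the open set $\{y\in Q:\Psi_yz\in O'\}$, with continuous inverse $y\mapsto\Psi_yz$.

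In this chart, $\Phi^j$ is locally translation in the $j$-th coordinate. By Lemma~\ref{flow}(b), each $a\in\cB$ has the continuous partial derivatives $\partial_ja$. These lie in $\cB$ again, so $a$ is smooth by induction.
\end{proof}

\end{document}
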